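\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\bZ}{\mathbf{Z}}

\title{The number of Wilf classes of consecutive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two patterns are \emph{c-Wilf equivalent} when they are avoided consecutively by equally many permutations of each length. We show that the $m!$ patterns of length $m$ fall into exponentially many classes: at least $(2+\sqrt2)^{m-o(m)}$ and, for large $m$, fewer than $(3+2\sqrt2)^m$. The same bounds hold for strong and for super-strong c-Wilf equivalence.

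We also show that $3+2\sqrt2$ is the exact growth rate of the number of classes produced by the sufficient condition of Khoroshkin--Shapiro and Nakamura, and that the true number of classes is exponentially smaller. Finally, we construct inequivalent patterns of length $m$ whose occurrences are equidistributed on permutations of every length up to a constant times $m^2$.
\end{abstract}

\section{Introduction and summary of results}

For every notion of pattern in permutations, one of the basic problems is to sort the patterns of a given length into Wilf classes, according to how many permutations avoid them. For consecutive patterns, whose occurrences must occupy adjacent positions, this program was started by Elizalde and Noy~\cite{EN03}; see~\cite{Survey} for a survey. There are $2$, $7$, $25$ and $92$ classes of patterns of length $3$, $4$, $5$ and $6$, respectively~\cite{EN03,Nak,EN12}.

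This paper asks how that sequence grows. In other words, we ask how much information about a pattern is retained by the numbers of permutations that avoid it. For factors of words over a fixed alphabet, Guibas and Odlyzko~\cite{GO1,GO2} showed that very little is retained: there are $m^{\Theta(\log m)}$ classes of words of length $m$. We prove that for permutations the answer is $2^{\Theta(m)}$.

\medskip

Write $\st$ for the map that relabels a sequence of $m$ distinct numbers by $[m]=\{1,\dots,m\}$, preserving their relative order. A pattern $\pi\in\mfS_m$ \emph{occurs} in $\sigma\in\mfS_n$ at position $i$ if $\st(\sigma_i\dots\sigma_{i+m-1})=\pi$. Let $a^\pi_{n,k}$ count the permutations in $\mfS_n$ with exactly $k$ occurrences of $\pi$, and let $a^\pi_{n,S}$ count those in which $S$ is the set of positions of the occurrences.

\begin{defn}
Patterns $\pi$ and $\tau$ are \emph{c-Wilf equivalent} if $a^\pi_{n,0}=a^\tau_{n,0}$ for all $n$, \emph{strongly c-Wilf equivalent} if $a^\pi_{n,k}=a^\tau_{n,k}$ for all $n,k$, and \emph{super-strongly c-Wilf equivalent} if $a^\pi_{n,S}=a^\tau_{n,S}$ for all $n,S$. We denote the numbers of classes in $\mfS_m$ under these three relations by
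$$\kappa_m\le\kappa^{s}_m\le\kappa^{ss}_m.$$
\end{defn}

The third relation is due to Dwyer and Elizalde~\cite{DE}, whose paper is our starting point.

Call $\ell\in[m-1]$ a \emph{border} of $\pi\in\mfS_m$ if $\st(\pi_1\dots\pi_\ell)=\st(\pi_{m-\ell+1}\dots\pi_m)$. In the language of~\cite{DE}, this says that $m-\ell$ is in the overlap set of $\pi$. The \emph{pair} of this border is $(A,B)$, where $A=\{\pi_1,\dots,\pi_\ell\}$ and $B=\{\pi_{m-\ell+1},\dots,\pi_m\}$. The \emph{signature} of $\pi$ is the set of the pairs of all its borders. For example, $132465$ has borders $1$ and $3$, with pairs $(\{1\},\{5\})$ and $(\{1,2,3\},\{4,5,6\})$.

Apart from reversal and complementation, the main general source of equivalences is the next theorem. It was proved for strong equivalence by Khoroshkin and Shapiro~\cite{KS} and by Nakamura~\cite{Nak}, and in this form by Dwyer and Elizalde.

\begin{thm}[\cite{KS,Nak,DE}]\label{thm:KS}
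Patterns in $\mfS_m$ with the same signature are super-strongly c-Wilf equivalent.
\end{thm}

Less is known about telling patterns apart. Dwyer and Elizalde~\cite{DE} showed that the strong class of $\pi$ determines its borders and the number $|\pi_m-\pi_1|$. Lee and Sah~\cite{LS} showed that it determines $(\pi_1,\pi_m)$ up to symmetry. This settled a conjecture of Elizalde~\cite{Most} and, together with~\cite{DK,DR}, classified the patterns whose only border is $1$ into $\Theta(m^2)$ c-Wilf classes. To our knowledge, no exponential bound in either direction was known for any of the three relations. Our main result gives both.

\begin{thm}\label{thm:main}
We have
$$2+\sqrt2\ \le\ \liminf_{m\to\infty}\,(\kappa_m)^{1/m}\ \le\ \limsup_{m\to\infty}\,(\kappa^{ss}_m)^{1/m}\ <\ 3+2\sqrt2 .$$
In particular, $3.41^m<\kappa_m\le\kappa_m^s\le\kappa_m^{ss}<5.83^m$ for all large $m$.
\end{thm}

Thus consecutive patterns undergo a Wilf collapse, in the sense of~\cite{AJO}, in which the average class has size $(m!)^{1-o(1)}$. On the other hand, a complete invariant for c-Wilf equivalence must record a number of bits that is linear in $m$. We do not determine the exact growth rate of $\kappa_m$, and we do not prove that $\lim(\kappa_m)^{1/m}$ exists. For signatures we do find the exact rate.

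\begin{thm}\label{thm:sig}
Let $s_m$ be the number of signatures of patterns in $\mfS_m$. Then $s_m=O\big((3+2\sqrt2)^m\big)$ and $\lim_{m\to\infty}(s_m)^{1/m}=3+2\sqrt2$.
\end{thm}

The converse of Theorem~\ref{thm:KS} is known to fail even up to symmetry, for instance for $123546$ and $124536$~\cite{EN12,DE}. By Theorems~\ref{thm:main} and~\ref{thm:sig}, it fails on an exponential scale: the average super-strong class contains exponentially many signatures.

Short patterns are usually shown to be inequivalent by computing a few terms of their counting sequences. Our last result says that quadratically many terms may be needed.

\begin{thm}\label{thm:late}
There is an $\varepsilon>0$ such that, for every large $m$, there exist $\pi,\tau\in\mfS_m$ that are not c-Wilf equivalent but satisfy $a^\pi_{n,k}=a^\tau_{n,k}$ for all $k$ and all $n\le\varepsilon m^2$.
\end{thm}

Section~\ref{sec:cluster} recalls the cluster method and encodes signatures by sequences of words. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:sig} and the upper bound in Theorem~\ref{thm:main}.

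The lower bound is harder, because avoidance only detects signed sums of numbers of linear extensions of posets. In Section~\ref{sec:cells} we attach polynomials to small pieces of a signature, called cells, and we find many cells that can be recovered from their polynomials. The idea of reading a pattern from the growth exponents of numbers of linear extensions comes from~\cite{DE,LS}. In Section~\ref{sec:assemble} we stack cells into a long pattern. We give this pattern one additional border, designed so that a cluster can detect the order of the first $t$ cells only if it uses this border at least $t$ times. This lets us read the cells one at a time, and it yields the lower bound and Theorem~\ref{thm:late}.

\section{The cluster method}\label{sec:cluster}

\subsection{Cluster posets}

Let $e(P)$ denote the number of linear extensions of a poset $P$. Given posets $P$ and $P'$, each with a chosen chain of $\ell$ elements, we \emph{glue} them by identifying the two chains in increasing order and taking the transitive closure. The chosen chain cuts each linear extension of $P$, or of $P'$, into $\ell+1$ possibly empty \emph{gaps}. We will often use the following two facts.
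\begin{itemize}
\item[(G1)] Both $P$ and $P'$ are induced subposets of the glued poset. An element of $P$ is comparable to an element of $P'$ exactly when some identified element lies weakly between them.
\item[(G2)] A linear extension of the glued poset consists of a linear extension of $P$, one of $P'$, and a shuffle of each gap of the former with the corresponding gap of the latter.
\end{itemize}

Suppose that we are given pairs $(A_i,B_i)$ of subsets of $[m]$ with $|A_i|=|B_i|$, indexed by the letters $i$ of some alphabet. For a word $w=w_1\dots w_k$ in this alphabet, take copies $C_0,\dots,C_k$ of the chain $[m]$, and glue $B_{w_h}\subseteq C_{h-1}$ to $A_{w_h}\subseteq C_h$ for each $h\in[k]$. We call the resulting poset $P(w)$.

When the pairs are those in the signature of $\pi$, the $P(w)$ are the \emph{cluster posets} of Elizalde and Noy~\cite{EN12}; see also~\cite{DK}. Their linear extensions correspond to permutations covered by $k+1$ marked occurrences of $\pi$ that overlap as prescribed by $w$. The posets for words with a single repeated letter are studied in~\cite{BKS}. Part~(a) below is the cluster method of Goulden and Jackson~\cite{GJ}, in the form given in~\cite{Nak,EN12}. Part~(b) is proved in~\cite[Section~5.1]{DE}.

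\begin{thm}[\cite{GJ,Nak,EN12,DE}]\label{thm:cluster}
\leavevmode
\begin{enumerate}[(a)]
\item With $w$ ranging over all words in the borders of $\pi$, including the empty word,
$$\sum_{n,k\ge0}a^\pi_{n,k}u^k\frac{x^n}{n!}=\left(1-x-\sum_w (u-1)^{|w|+1}e(P(w))\frac{x^{|P(w)|}}{|P(w)|!}\right)^{-1}.$$
\item Two patterns in $\mfS_m$ with the same borders are super-strongly c-Wilf equivalent if and only if they give the same value of $e(P(w))$ for every $w$.
\end{enumerate}
\end{thm}

\subsection{Towers}\label{sec:towers}

Let $\ell$ be a border of $\pi$ with pair $(A,B)$, and let $\beta=\st(\pi_1\dots\pi_\ell)$. The borders of $\pi$ smaller than $\ell$ are exactly the borders of $\beta$. If such a border has pair $(A',B')$ in $\beta$, then its pair in $\pi$ consists of the elements of $A$ whose ranks lie in $A'$ and the elements of $B$ whose ranks lie in $B'$. This suggests the following definition.

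\begin{defn}
A \emph{tower} of \emph{height} $q$ and \emph{shape} $(\ell_0,\dots,\ell_q)$ is a sequence of words $W_1,\dots,W_q$ over $\{\ta,\tb,\tc\}$, where $W_i$ has length $\ell_{i-1}$ and contains each of $\ta$ and $\tb$ exactly $\ell_i\ge0$ times. Its \emph{size} is $\ell_0$. Put $A_0=B_0=[\ell_0]$. For $i\in[q]$, let $A_i$ consist of the elements of $A_{i-1}$ whose ranks are the positions of $\ta$ in $W_i$, and let $B_i$ consist of the elements of $B_{i-1}$ whose ranks are the positions of $\tb$ in $W_i$.
\end{defn}

For example, $W_1=\mathtt{aacbabb}$ and $W_2=\mathtt{acb}$ give $A_1=\{1,2,5\}$, $B_1=\{4,6,7\}$, $A_2=\{1\}$ and $B_2=\{7\}$. A tower $X$ is determined by its size and its pairs $(A_i,B_i)$, $i\in[q]$. For a word $v$ over $[q]$, we write $P_X(v)$ for the poset built from these pairs.

The \emph{sum} $X\oplus Y$ of two towers of height $q$ is obtained by concatenating their $i$th words for each $i$. Its pairs are obtained by placing those of $Y$ above those of $X$. So $P_{X\oplus Y}(v)$ is the union of $P_X(v)$ and $P_Y(v)$, with each chain $C_h$ of the former placed below the corresponding chain of the latter.

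If $1\in A_q$, then the bottom of each $C_h$ with $h\ge1$ belongs to $C_{h-1}$, so the bottom of the first chain is the least element of $P_X(v)$. If $1\in B_q$, then the bottom of the last chain is the least element. The analogous statements hold for tops. We conclude the following.
\begin{itemize}
\item[(G3)] If the top element of $X$ and the bottom element of $Y$ both lie in $A_q$, or both lie in $B_q$, then $P_{X\oplus Y}(v)$ is the ordinal sum of $P_X(v)$ and $P_Y(v)$.
\end{itemize}

\begin{lem}\label{lem:realize}
Let $X$ be a tower of size $m$ and height $q$ with $\ell_q\ge5$, in which every word begins with $\ta\ta$ and ends with $\tc\tb$. Then there is a pattern $\pi_X\in\mfS_m$, beginning with $1,2$ and ending with $m$, whose borders are $1,2,\ell_q,\dots,\ell_1$, and in which the border $\ell_i$ has pair $(A_i,B_i)$.
\end{lem}

\begin{proof}
We construct non-monotone patterns $\beta^i\in\mfS_{\ell_i}$ for $i=q,\dots,0$, each beginning with $1,2$ and ending with its maximum. If $j$ is a border of such a pattern, then its $j$th entry exceeds all the earlier ones. It follows that $\beta^q=1\,2\,(\ell_q-1)(\ell_q-2)\dots3\,\ell_q$ has only the borders $1$ and $2$.

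To obtain $\beta^{i-1}$, list the positions of $\ta$ in $W_i$ in the relative order $\beta^i$, then the positions of $\tc$ in decreasing order, and then the positions of $\tb$ in the relative order $\beta^i$. By construction $\ell_i$ is a border. The second largest entry is in position $\ell_i+1$, so no border exceeds $\ell_i+1$. If $\ell_i+1$ were a border, the pattern of the first $\ell_i+1$ entries would have the border $\ell_i$. It would then be monotone, which $\beta^i$ is not. So $\ell_i$ is the longest border of $\beta^{i-1}$, and we can take $\pi_X=\beta^0$.
\end{proof}

The two extra borders cause no difficulty.

\begin{lem}\label{lem:short}
For the cluster posets of $\pi_X$, we have $e(P(wjw'))=e(P(w))\,e(P(w'))$ whenever $j$ is one of the borders $1$ and $2$. Consequently, the c-Wilf class of $\pi_X$ determines the series
$$E_X(x)=\sum_{w\in[q]^*}(-1)^{|w|+1}e(P_X(w))\,x^{|P_X(w)|}.$$
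\end{lem}

\begin{proof}
Every pair $(A,B)$ of $\pi_X$ has $1\in A$, $m\in B$ and $1,2\notin B$. Hence every linear extension of a cluster poset begins with the two lowest elements of the first chain and ends with the top of the last chain. When we glue along the border $1$ or $2$, each gap is therefore empty on one side, and (G2) gives the product formula.

Cutting each word at these two borders, we find that the sum of $(-1)^{|w|+1}e(P(w))x^{|P(w)|}$ over all cluster posets equals $E_X/\big(1-(x^{-1}+x^{-2})E_X\big)$. This series is determined by the c-Wilf class, by Theorem~\ref{thm:cluster}(a) with $u=0$, and it determines $E_X$.
\end{proof}

Call a tower \emph{alternating} if deleting the letters $\tc$ from $W_1$ leaves $(\ta\tb)^{\ell_1}$. Put $\gamma_0=1$ and $\gamma_q=1+2\sqrt{\gamma_{q-1}}$. This sequence increases to
$$\gamma=3+2\sqrt2,\qquad\text{which satisfies}\qquad 1+2\sqrt\gamma=\gamma\quad\text{and}\quad 1+\sqrt\gamma=2+\sqrt2 .$$

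\begin{lem}\label{lem:count}
Fix $q\ge1$. There are at least $\gamma_q^{\,n-o(n)}$ towers of height $q$ and size $n$, and at least $(1+\sqrt{\gamma_{q-1}})^{n-o(n)}$ of them are alternating.
\end{lem}

\begin{proof}
Let $f_q(n)$ be the number of towers, with $f_0(n)=1$. Then $f_q(n)=\sum_\ell\binom n{2\ell}\binom{2\ell}{\ell}f_{q-1}(\ell)$, and the number of alternating towers is $\sum_\ell\binom n{2\ell}f_{q-1}(\ell)$. We have $\binom{2\ell}\ell\ge4^\ell/(n+1)$, and $\sum_\ell\binom n{2\ell}y^{2\ell}\ge(1+y)^{n-1}$ for $y\ge1$. By induction on $q$, $f_q(n)$ is at least a positive constant times $\gamma_q^n/(n+1)^q$. Both claims follow.
\end{proof}

\section{Signatures and the upper bound}\label{sec:upper}

In this section a \emph{random word} has independent letters, equal to $\ta,\tb,\tc$ with probabilities $\gamma^{-1/2},\gamma^{-1/2},\gamma^{-1}$. A given word of length $m$ with $\ell$ letters $\ta$ and $\ell$ letters $\tb$ has probability $\gamma^{\ell-m}$. Let $p_{m,\ell}$ be the total probability of these words, so that there are $\gamma^{m-\ell}p_{m,\ell}$ of them.

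\subsection{The number of signatures}

As in the theory of periods of words~\cite{GO1}, we recurse on the longest border.

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
Let $\ell$ be the longest border of $\pi\in\mfS_m$, let $(A,B)$ be its pair, and let $\beta=\st(\pi_1\dots\pi_\ell)$. The signature of $\pi$ is determined by $(A,B)$ and the signature of $\beta$. If $\ell\le m/2$, then $A$ and $B$ are disjoint, so there are at most $\gamma^{m-\ell}p_{m,\ell}$ choices for $(A,B)$.

Suppose that $\ell>m/2$, and put $d=m-\ell$. The $\ell-d$ middle entries of $\pi$, which form $A\cap B$, are a suffix of one copy of $\beta$ and a prefix of the other. So $\ell-d$ is a border of $\beta$, and the signature of $\beta$ gives the ranks of $A\cap B$ within $A$ and within $B$. It only remains to interleave $A\setminus B$ with $B\setminus A$, so there are at most $\binom{2d}d$ choices for $(A,B)$. Therefore, with $s_1=1$,
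$$\frac{s_m}{\gamma^m}\le\sum_{1\le\ell\le m/2}p_{m,\ell}\,\frac{s_\ell}{\gamma^\ell}+\sum_{1\le d<m/2}\binom{2d}d\gamma^{-d}\,\frac{s_{m-d}}{\gamma^{m-d}}\qquad(m\ge2).$$
The sum $\sum_\ell p_{m,\ell}$ is the probability that a lazy random walk is at the origin after $m$ steps, so it tends to $0$. Moreover,
\begin{equation}\label{eq:renewal}
\sum_{d\ge1}\binom{2d}d\Big(\frac3{16}\Big)^d=\Big(1-\frac34\Big)^{-1/2}-1=1,
\end{equation}
and $\gamma>16/3$. So for large $m$ the coefficients in the recursive inequality add up to less than $1$, and induction gives $s_m=O(\gamma^m)$.

For the lower bound, fix a tower $Y$ of height $q$ satisfying the hypotheses of Lemma~\ref{lem:realize}. Distinct towers $X$ of height $q$ and size $n$ give patterns $\pi_{Y\oplus X\oplus Y}$ of length $n+O(1)$ with distinct signatures. By Lemma~\ref{lem:count}, $\liminf(s_m)^{1/m}\ge\gamma_q$ for every $q$.
\end{proof}

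\subsection{Equivalences between different signatures}

Say that a value of a pattern is \emph{free} if it lies in no set of its signature. Say that a family of signatures is \emph{negligible} if it has $O((\gamma-\delta)^m)$ members of length $m$, for some $\delta>0$.

\begin{lem}\label{lem:negligible}
The signatures of length $m$ whose longest border lies outside $[m/3,\,0.45m]$ form a negligible family. Every other signature has at least $m/10$ free values.
\end{lem}

\begin{proof}
There are $O(\gamma^mp_{m,\ell})$ signatures with longest border $\ell\le m/2$. Since $1/3<\gamma^{-1/2}<0.45$, the Chernoff bound for the number of letters $\ta$ disposes of those with $\ell<m/3$ or $0.45m<\ell\le m/2$.

If $\ell>m/2$, pass from $\pi$ to $\beta$, and repeat for as long as the longest border exceeds half of the current length. Suppose that the last step goes from length $n'$ to length $n$. The final pattern has the border $2n-n'$, so $2n-n'\le n/2$ and $n\le2m/3$. A step that shortens the pattern by $d$ accounts for at most $\binom{2d}d$ choices. By~\eqref{eq:renewal}, the sum of $\prod_i\binom{2d_i}{d_i}$ over all compositions $(d_i)$ of $m-n$ is at most $(16/3)^{m-n}$. So there are at most $\sum_{n\le2m/3}s_n(16/3)^{m-n}$ such signatures, which is negligible.

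The last claim holds because the pair of the longest border contains all the other pairs.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Keep the notation $\ell$, $(A,B)$ and $\beta$. By Lemma~\ref{lem:negligible}, we may assume that $m/3\le\ell\le m/2$. By the same lemma applied to $\beta$, the number of such signatures in which $\beta$ has fewer than $\ell/10$ free values is $O\big(\sum_{\ell\ge m/3}\gamma^{m-\ell}(\gamma-\delta)^\ell\big)$. We may discard these as well.

Fix $\ell$ and the signature of $\beta$. For large $m$, we can choose a set $J\subseteq\{2,\dots,\ell-1\}$ of at least $m/100$ free values of $\beta$, any two of which differ by at least $3$. Encode $(A,B)$ by a word $W$ of length $m$ with $\ta$ in the positions $A$, $\tb$ in the positions $B$, and $\tc$ elsewhere. Any such word, together with the signature of $\beta$, defines a family of pairs and hence posets $P(w)$, whether or not it comes from a pattern.

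Call $t\in J$ \emph{movable} if the $(t-1)$st $\ta$ of $W$ begins a factor $\mathtt{aaa}$ and the $(t-1)$st $\tb$ begins a factor $\mathtt{bcbb}$, say in positions $y,\dots,y+3$. We claim that replacing this factor by $\mathtt{bbcb}$ preserves every $P(w)$ up to isomorphism.

Since $t$ is free, the pairs of the shorter borders do not change. Consider chains $C_{h-1}$ and $C_h$ glued along $(A,B)$. As $A\cap B=\emptyset$, the elements $y+1$ and $y+2$ of $C_{h-1}$ lie in no chain other than these two. The three elements of $C_h$ given by $\mathtt{aaa}$ are identified with $y<y+2<y+3$ before the replacement, and with $y<y+1<y+3$ after it. These relations already hold in $C_{h-1}$, and no other cover relation of $C_h$ is affected. This proves the claim.

Each replacement moves a $\tb$ to the left, so we eventually reach a word with no movable element. By Theorem~\ref{thm:cluster}(b), it suffices to count such words. In an infinite random word, perform two tests for each $t\in J$. Compare the letters after the $(t-1)$st $\ta$ with $\mathtt{aa}$, and the letters after the $(t-1)$st $\tb$ with $\mathtt{cbb}$, stopping at the first mismatch. By the spacing of $J$, a letter that is matched in one test does not start another test. So each test begins at a stopping time and reads only fresh letters. The outcomes are therefore independent, with success probabilities $\gamma^{-1}$ and $\gamma^{-2}$.

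It follows that at most $\gamma^{m-\ell}(1-\gamma^{-3})^{|J|}$ words $W$ have no movable element. Summing over $\ell$ and over the $O(\gamma^\ell)$ signatures of $\beta$, we obtain $O\big(m\gamma^m(1-\gamma^{-3})^{m/100}\big)$ classes, in addition to those coming from a negligible family.
\end{proof}

\section{Cells and their polynomials}\label{sec:cells}

\begin{defn}
A \emph{cell} is a tower $Z$, of height $q$ and size $L$, together with an element $z\in[L]$, such that $1,L\in B_q$ and $z,z+1\in A_q\setminus\{\min A_q,\max A_q\}$. For a word $v$ over $[q]$, let $Q_{Z,v}(N)$ be the number of linear extensions of the poset obtained from $P_Z(v)$ by inserting a chain of $N$ new elements between the elements $z$ and $z+1$ of $C_0$.
\end{defn}

We have
\begin{equation}\label{eq:Q}
Q_{Z,v}(N)=\sum\binom{N+u}{u},
\end{equation}
where the sum is over the linear extensions of $P_Z(v)$, and $u$ is the number of elements that the extension puts between $z$ and $z+1$. Thus $Q_{Z,v}$ is a polynomial with nonnegative coefficients, positive on $[0,\infty)$, and it equals $1$ when $v$ is empty.

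\begin{defn}
Two cells $Z$ and $Z'$ of the same shape are \emph{distinguishable} if $Q_{Z,v}$ and $Q_{Z',v}$ are not proportional for some word $v$.
\end{defn}

\subsection{Degrees}

The \emph{rising atom} of height $k$ is the tower with $W_i=\ta^{\ell_i}\tb^{\ell_i}$, where $\ell_i=2^{k+3-i}$. The \emph{falling atom} has $W_i=\tb^{\ell_i}\ta^{\ell_i}$ instead. In a rising atom each $A_i$ is an initial segment and each $B_i$ is a final segment, and in a falling atom it is the other way around. All the posets $P(v)$ of an atom are chains.

\begin{lem}\label{lem:degree}
Let $Z$ be a cell whose first $k$ words form a tower $Y\oplus F$, where $F$ is a rising atom with least element $z$. For $j\in[k]$, let $D_j(y)$ be the element of $A_j$ whose rank is $|B_j\cap[y]|$. Given a word $v$ over $[k]$, put $y_0=z$ and $y_h=D_{v_h}(y_{h-1})$. Then
$$\deg Q_{Z,v}=\sum_{h=1}^{|v|}\big|\{y\notin A_{v_h}:y_h<y<z\}\big|.$$
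\end{lem}

\begin{proof}
The degree is the largest $u$ in~\eqref{eq:Q}. This is the number of elements of $P_Z(v)$ that are neither weakly below $z\in C_0$ nor weakly above $z+1\in C_0$, since a linear extension can list the former elements first and the latter ones last.

By (G1) and induction, the elements of $C_h$ weakly below $z\in C_0$ are $1,\dots,y_h$. For $h\ge1$, the elements of $C_h$ weakly above $z+1\in C_0$ are those of $F$, because the least element of $B_j$ in $F$ is glued to $z$. Finally, the elements of $C_h$ that are not in $C_{h-1}$ are those outside $A_{v_h}$.
\end{proof}

The next cell will be used in Section~\ref{sec:assemble} to prevent cancellation.

\begin{lem}\label{lem:separate}
For all $q,\Lambda\ge1$, there is a cell $Z$ of height $q$ for which the polynomials $Q_{Z,v}$ with $|v|\le\Lambda$ have pairwise distinct degrees.
\end{lem}

\begin{proof}
Let $X$ be the tower with $W_i=(\ta\tb)^{\ell_i}$, where $\ell_i=2^{q+1-i}\Lambda$. Add a falling atom below $X$ and a rising atom above it, and let $z$ be the least element of the rising atom. Give the letters $\ta$ in the first word of $X$ the indices $0,\dots,\ell_1-1$, and give $z$ the index $\ell_1$.

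The map $D_j$ sends an index $i\ge2^{j-1}$ to $2^{j-1}(\lfloor i/2^{j-1}\rfloor-1)$. It thus lowers the index by an amount in $[2^{j-1},2^j)$. So if $|v|\le\Lambda$, the elements $y_1,y_2,\dots$ stay in $X$, and their indices $i_1>i_2>\cdots$ determine $v$.

Let $K$ exceed $\deg Q_{Z,v}$ for all these words. For each $i<\ell_1$, insert $K(\Lambda+1)^i$ letters $\tc$ in $W_1$ just after the $\ta$ of index $i$. By Lemma~\ref{lem:degree}, this raises $\deg Q_{Z,v}$ by
$$K\sum_i(\Lambda+1)^i\,|\{h\ge1:i_h\le i\}|.$$
The new degree therefore determines the set $\{i_1,i_2,\dots\}$, and hence $v$.
\end{proof}

\subsection{A large family of distinguishable cells}

Let $X$ be an alternating tower of height $k$ and shape $(\ell_0,\dots,\ell_k)$. Form the tower
$$F_1\oplus F_2\oplus F_3\oplus F_4\oplus X\oplus F_5,$$
where $F_1,F_3$ are falling atoms and $F_2,F_4,F_5$ are rising atoms. Put $q=k+1$, and append the word
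$$W_q=\tb\tc^7\cdot\ta\ta\tc^6\cdot\tc^7\ta\cdot\tc^7\tb\cdot\tc^{\ell_k}\cdot\mathtt{aaacbbbb}.$$
Call the result $\widehat X$. Its size is $L=\ell_0+5\cdot2^{k+3}$. Let $\alpha=\min F_2$, $\alpha'=\max F_3$, $\mu=\max F_4$ and $z=\min F_5$. Then
$$A_q=\{\alpha,\ \alpha+1,\ \alpha',\ z,\ z+1,\ z+2\},\qquad B_q=\{1,\ \mu,\ L-3,\ L-2,\ L-1,\ L\},$$
so $\widehat X$ is a cell.

\begin{prop}\label{prop:rigid}
If $X$ and $X'$ are distinct alternating towers of the same shape, then $\widehat X$ and $\widehat{X'}$ are distinguishable.
\end{prop}

\begin{proof}
We show that $X$ is determined by its shape and the polynomials $Q_v=Q_{\widehat X,v}$, each known up to a constant factor. All sets and posets below refer to $\widehat X$, and $1^i$ denotes the word with $i$ letters $1$. Put $\ell=\ell_1$. Let $a_1<b_1<\dots<a_\ell<b_\ell$ be the elements of $A_1$ and $B_1$ that lie in $X$, and put $a_{\ell+1}=z$.

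\medskip

\noindent{\sl Step 1: the sets $A_j$, and the indices $i$ with $b_i\in B_j$.} Fix $j\in[k]$. Since $D_1(a_{i+1})=a_i$, Lemma~\ref{lem:degree} shows that we know the numbers
$$\varphi(i)=\deg Q_{1^{\ell-i}j}-\deg Q_{1^{\ell-i}}=\big|\{y\notin A_j:D_j(a_{i+1})<y<z\}\big|,\qquad 0\le i\le\ell.$$
We also know $D_j(a_1)$, which is the largest element of $A_j$ in $F_4$.

If $b_i\notin B_j$, then $D_j(a_{i+1})=D_j(a_i)$, and so $\varphi(i)=\varphi(i-1)$. If $b_i\in B_j$, then $D_j(a_{i+1})$ is the successor of $D_j(a_i)$ in $A_j$, and so
$$\varphi(i-1)-\varphi(i)=D_j(a_{i+1})-D_j(a_i)-1.$$
This number is positive, because one of $\mu,b_1,\dots,b_\ell$ lies between the two elements. Hence $\varphi$ determines $\{i:b_i\in B_j\}$ and all the elements of $A_j$.

\medskip

\noindent{\sl Step 2: the numbers $b_i$.} Fix $0\le i\le\ell$. Let $\nu_i+4$ be the number of elements of $P(1^i)$ strictly above the element $\mu$ of its last chain $C_i$. By (G1) and induction, for $1\le t\le i$ the elements of $C_{i-t}$ above $\mu$ are $b_t,b_t+1,\dots,L$. Hence, for $i\ge1$,
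$$\nu_i-\nu_{i-1}=|\{y\notin B_1:y>b_i\}|=L-b_i-(\ell-i)-2^{k+2}.$$
It is therefore enough to determine each $\nu_i$.

Let $P_N$ be $P(1^i)$ with a chain of $N$ elements inserted between $z$ and $z+1$ in $C_0$. The inserted elements lie above $\mu\in C_i$. Every linear extension of $P_N$ begins with the element $1$ of $C_i$ and ends with the elements $L-3,\dots,L$ of $C_i$. Let $u$ be the number of elements that it puts between $\mu$ and $L-3$. The least possible value of $u$ is $N+\nu_i$. Summing over the linear extensions of $P_N$, define the polynomial
$$f_N(K)=\sum\binom{K+u}{u}.$$
The polynomial $\binom{K+u}u$ vanishes at $K=-1,\dots,-u$, and it equals $(-1)^u$ at $K=-u-1$. Thus
\begin{equation}\label{eq:roots}
f_N(-1)=\dots=f_N(-N-\nu_i)=0,\qquad f_N(-N-\nu_i-1)\ne0.
\end{equation}

Now $Q_{1^i\,q\,1^h}(N)$ counts the linear extensions of the poset obtained by gluing $P_N$ to $P(1^h)$ along $(A_q,B_q)$. By (G3), the chains coming from $F_1$, $F_2$ and $F_3$ are ordinal summands of $P(1^h)$. So a linear extension of $P(1^h)$ puts nothing between the elements $\alpha$ and $\alpha+1$ of its first chain. It puts a fixed number $K_h$ of elements between $\alpha+1$ and $\alpha'$, and $K_h\to\infty$ as $h\to\infty$. The only gap that can be nonempty on both sides is this last one, which is matched with the gap between $\mu$ and $L-3$. By (G2),
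$$Q_{1^i\,q\,1^h}(N)=e(P(1^h))\,f_N(K_h).$$

Suppose that $X'$ has the same shape as $X$ and gives proportional polynomials $Q_v$, and mark its data with primes. Then $f_N(K)f'_0(K)=f'_N(K)f_0(K)$ for all $K=K_h$, and hence for all $K$. If $\nu_i<\nu_i'$, then~\eqref{eq:roots} gives $f'_0(-N-\nu_i-1)=0$ for every $N\ge0$. This is impossible, since $f_0'$ is a nonzero polynomial. By symmetry, $\nu_i=\nu_i'$.

\medskip

The two steps determine $A_j$ and $B_j$ for all $j\in[k]$, and therefore $X$.
\end{proof}

\section{From cells to c-Wilf classes}\label{sec:assemble}

The lower bound will follow from Proposition~\ref{prop:rigid} and the next theorem.

\begin{thm}\label{thm:amplify}
Let $\Sigma$ be a set of at least two pairwise distinguishable cells of the same shape, and let $L$ be their size. Then $\kappa_m\ge|\Sigma|^{m/L-O(\sqrt m)}$.
\end{thm}

Fix such a set $\Sigma$, let $q$ be the height of its cells, and put $r=q+1$. Choose $\Lambda$ so that any two cells of $\Sigma$ are distinguished by a word of length at most $\Lambda$. Let $V$ be the set of words over $[q]$ of length at most $2\Lambda$. By Lemma~\ref{lem:separate}, there is a cell $Z^*$ of height $q$ for which the degrees of $Q_{Z^*,v}$, $v\in V$, are distinct. Let $L^*$ be its size.

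\subsection{The construction}

We need two more towers of height $q$. The \emph{base} $H$ has $W_i=\ta^{\ell_i}\tb^{\ell_i}$ with $\ell_i=2^{q+1-i}$, except that we may insert any number of letters $\tc$, called \emph{padding}, in the middle of $W_1$. Its posets are chains. The \emph{lid} $Z_0$ has $W_i=\tb\ta^{\ell_i}\tb^{\ell_i-2}\tc\tb$, where $\ell_q=L$ and $\ell_{i-1}=2\ell_i+1$. Its size $L_0$ exceeds $L$, and its bottom and top elements lie in $B_q$.

Let $\bZ=(Z_1,\dots,Z_T)\in\Sigma^T$ with $T\ge2$, and let $g\ge0$. Put $Z_t=Z^*$ for $T<t\le T+g$, and form
$$H\oplus Z_{T+g}\oplus\dots\oplus Z_1\oplus Z_0.$$
Extend this to a tower $X$ of height $r$ by appending a word $W_r$, which is the concatenation of one piece for each summand:
\begin{itemize}
\item $\ta\ta$ for the base;
\item $\tb\tc\dots\tc\,\ta\ta\,\tc\dots\tc\tb$ for each cell, with $\ta\ta$ at the ranks of $z$ and $z+1$ in its set $A_q$;
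\item $\tb\tc^{L-2}\tb$ for the lid.
\end{itemize}
Thus the letter $r$ glues the bottom and the top of $Z_{t-1}$ in one chain to the elements $z$ and $z+1$ of $Z_t$ in the next chain. It glues the bottom and the top of $Z_{T+g}$ to the two lowest elements of $H$.

The tower $X$ satisfies the hypotheses of Lemma~\ref{lem:realize}. We write $\pi(\bZ,g)$ for the pattern $\pi_X$. Whenever we compare two such patterns, they have the same $T$, $g$ and padding.

\begin{lem}\label{lem:product}
Let $w=v_0\,r\,v_1\,r\cdots r\,v_k$, where each $v_h$ is a possibly empty word over $[q]$. Then
\begin{equation}\label{eq:product}
e(P_X(w))=\prod_{h=0}^k\Big(e(P_{Z_0}(v_h))\prod_{t=1}^{T+g}Q_{Z_t,v_h}(N_{t,h})\Big),
\qquad
N_{t,h}=\sum_{i=1}^{\min(t,h)}\big(|P_{Z_{t-i}}(v_{h-i})|-2\big).
\end{equation}
\end{lem}

\begin{proof}
We prove the formula by induction on $k$, together with the following description. The poset $P_X(w)$ is an ordinal sum of posets $R,R_{T+g},\dots,R_0$. The summand $R_t$ has $|P_{Z_t}(v_k)|+N_{t,k}$ elements, and its least and greatest elements are the bottom and the top of $Z_t$ in the last chain. For $k=0$, both statements follow from (G3).

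Now glue $P_X(v_{k+1})$ to $P_X(w)$ along $(A_r,B_r)$. On the side of $P_X(w)$, the only nonempty gaps are $R$ and the interiors of the $R_t$, whichever linear extension we take. The gaps $R$ and the interior of $R_{T+g}$ are matched with empty gaps. For $1\le t\le T+g$, the interior of $R_{t-1}$ has $N_{t,k+1}$ elements, and it is matched with the gap between $z$ and $z+1$ in the ordinal summand $P_{Z_t}(v_{k+1})$. This gives the description of the glued poset. By (G2) and~\eqref{eq:Q}, the number of linear extensions is multiplied by $e(P_{Z_0}(v_{k+1}))\prod_tQ_{Z_t,v_{k+1}}(N_{t,k+1})$.
\end{proof}

The cells of $\Sigma$ have a common shape, so for fixed $T$ and $w$ the numbers $N_{t,h}$ do not depend on $\bZ$, on $g$ or on the padding. We can therefore write
$$e(P_X(w))=M_{\bZ}(w)\,G_g(w),$$
where $G_g(w)$ collects the factors of~\eqref{eq:product} with $t>T$. The factor $M_{\bZ}(w)$ is independent of $g$, the factor $G_g(w)$ is independent of $\bZ$, and neither depends on the padding. The key property of the construction is that
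\begin{equation}\label{eq:flat}
N_{h+1,h}=N_{h+2,h}=\dots=N_{T,h}.
\end{equation}

\subsection{Reading one cell}

\begin{lem}\label{lem:few}
There are constants $t_0$ and $C$, depending only on $\Sigma$, with the following property. Fix $T\ge t>t_0$, a multiset of $T$ cells of $\Sigma$, and cells $Z_1,\dots,Z_{t-1}$. Then there are at most $C$ values of $g$ for which there exist orderings $\bZ,\bZ'$ of the multiset such that
\begin{enumerate}[(a)]
\item both begin with $Z_1,\dots,Z_{t-1}$, and $Z_t\ne Z_t'$;
\item $\pi(\bZ,g)$ and $\pi(\bZ',g)$ are c-Wilf equivalent, for some padding.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t_0\ge\Lambda$ so large that the following two conditions hold.
\begin{enumerate}[(i)]
\item Every nonconstant ratio $Q_{Z,v}/Q_{Z',v}$ with $Z,Z'\in\Sigma$ and $v\in V$ is injective on $[t_0,\infty)$.
\item If $v,v'\in V$ and $\deg Q_{Z^*,v}>\deg Q_{Z^*,v'}$, then $Q_{Z^*,v}(N)>|V|\,Q_{Z^*,v'}(N')$ whenever $N\ge t_0$ and $0\le N'\le2(L+L^*)N$.
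\end{enumerate}
Let $\bZ,\bZ'$ be orderings satisfying (a), and put $\Delta(w)=M_{\bZ}(w)-M_{\bZ'}(w)$. For a word $v$ over $[q]$, let $\rho_{i,v}=Q_{Z_i,v}/Q_{Z'_i,v}$. Since the multisets agree,
\begin{equation}\label{eq:one}
\prod_{i=1}^T\rho_{i,v}(N)=1\qquad\text{for all }N\ge0.
\end{equation}
Let $\theta(v)$ be the least $i\in[T]$ for which $\rho_{i,v}$ is nonconstant, or $\infty$ if there is none. We have $\theta(v)\ge t$ for all $v$, and $\theta(v^*)=t$ for some word $v^*$ of length at most $\Lambda$.

\medskip

\noindent{\sl Step 1: words that detect a difference.} For $w$ as in Lemma~\ref{lem:product},
$$\frac{M_{\bZ}(w)}{M_{\bZ'}(w)}=\prod_{h=0}^k\prod_{i=1}^T\rho_{i,v_h}(N_{i,h}).$$
Suppose that $h<\theta(v_h)$. In the inner product, the functions with $i\le h$ are constant, and by~\eqref{eq:flat} the others are evaluated at a common point. So this product equals $1$, by~\eqref{eq:one}. Therefore
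\begin{equation}\label{eq:necessary}
\Delta(w)\ne0\quad\Longrightarrow\quad h\ge\theta(v_h)\ \text{ for some }h.
\end{equation}

Conversely, let $v\in V$ with $\theta=\theta(v)<\infty$, and put $w_v=r^\theta v$ and $N=\theta(L-2)$. For this word, $N_{i,\theta}=N$ when $\theta<i\le T$, while $N_{\theta,\theta}=N+L_0-L$. By~\eqref{eq:one} and (i),
$$\frac{M_{\bZ}(w_v)}{M_{\bZ'}(w_v)}=\frac{\rho_{\theta,v}(N+L_0-L)}{\rho_{\theta,v}(N)}\ne1,$$
so $\Delta(w_v)\ne0$.

\medskip

\noindent{\sl Step 2: the smallest such clusters.} Fix $g$ and the padding, and let $(m,\ell_1,\dots,\ell_r)$ be the shape of $X$. Define the \emph{weight} of a word by $\|w\|=\sum_h(m-\ell_{w_h})$, so that $|P_X(w)|=m+\|w\|$. Every letter has weight between $m/2$ and $\|r\|<m$.

Let $w$ have the least weight among the words with $\Delta(w)\ne0$. By~\eqref{eq:necessary}, it contains $r^{\theta(v)}v$ as a subsequence for some word $v$ over $[q]$. Comparing with $w_{v^*}$, we get
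$$\theta(v)\|r\|+\|v\|\le\|w\|\le t\|r\|+\|v^*\|\le(t+\Lambda)\|r\|.$$
Since $\theta(v)\ge t$, it follows that $|v|\le2\Lambda$ and $\theta(v)\le t+\Lambda$. So $\Delta(w_v)\ne0$, and minimality forces $w=w_v$.

\medskip

\noindent{\sl Step 3: cancellation is rare.} Suppose that (b) holds. By Lemma~\ref{lem:short}, the terms $(-1)^{|w|+1}\Delta(w)G_g(w)$ add up to zero over the words of least weight from Step~2. These terms are nonzero, and there are between $1$ and $|V|$ of them. So there are at least two, and in absolute value the largest is at most $|V|$ times the second largest. Hence there are distinct $v,v'\in V$, with $\theta(v),\theta(v')\le t+\Lambda$, such that
\begin{equation}\label{eq:window}
1\le\frac{|\Delta(w_v)|\,G_g(w_v)}{|\Delta(w_{v'})|\,G_g(w_{v'})}\le|V|.
\end{equation}

Keep $\bZ,\bZ',v,v'$ fixed. Increasing $g$ by one multiplies the quotient in~\eqref{eq:window} by a factor $Q_{Z^*,v}(N)/Q_{Z^*,v'}(N')$. Here $N$ and $N'$ are sums of $\theta(v)$ and $\theta(v')$ terms, respectively, each equal to $L-2$ or $L^*-2$. So both lie between $t$ and $2t(L+L^*)$. The two polynomials have different degrees. By (ii), the factor either exceeds $|V|$ for every $g$, or is less than $1/|V|$ for every $g$. Thus~\eqref{eq:window} holds for at most one value of $g$.

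Finally, $\theta(v)$ and $\theta(v')$ are determined by the cells of $\bZ$ and $\bZ'$ in positions up to $t+\Lambda$. By~\eqref{eq:flat}, and because the multiset is fixed, so are $\Delta(w_v)$ and $\Delta(w_{v'})$. There are at most $|\Sigma|^{2\Lambda+2}$ choices for these cells and at most $|V|^2$ choices for $(v,v')$. We can therefore take $C=|V|^2|\Sigma|^{2\Lambda+2}$.
\end{proof}

\subsection{Counting the classes}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Let $m$ be large and put $\Gamma=\lceil\sqrt m\,\rceil$. Let $T$ be the largest integer with $2^{q+1}+\Gamma L^*+TL+L_0\le m$, so that $T=m/L-O(\sqrt m)$. For each $g\in[\Gamma]$, choose the padding so that the patterns $\pi(\bZ,g)$ have length $m$. By the pigeonhole principle, there is a set $\mathcal F\subseteq\Sigma^T$ with
$$|\mathcal F|\ge\frac{|\Sigma|^{T-t_0}}{(T+1)^{|\Sigma|}}$$
whose members have the same multiset of cells and the same first $t_0$ cells.

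Say that a position $t$ is \emph{$g$-bad} for $\bZ\in\mathcal F$ if there are two members of $\mathcal F$ that agree with $\bZ$ before position $t$, differ from each other at $t$, and give c-Wilf equivalent patterns for this $g$. This condition depends only on the first $t-1$ cells of $\bZ$. By Lemma~\ref{lem:few}, each position of each $\bZ$ is $g$-bad for at most $C$ values of $g$. So for some $g\in[\Gamma]$, the members of $\mathcal F$ have at most $CT/\Gamma$ bad positions on average. Fix this $g$. At least half of the members have at most $2CT/\Gamma=O(\sqrt m)$ bad positions; call them \emph{good}.

To each good member, assign the list of its cells in bad positions, in order. If two distinct members give equivalent patterns, then the first position where they differ is bad for both, and their earlier bad positions coincide. So their lists differ. Hence a c-Wilf class contains $\pi(\bZ,g)$ for at most $|\Sigma|^{O(\sqrt m)}$ good members $\bZ$, and
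$$\kappa_m\ge\tfrac12|\mathcal F|\,|\Sigma|^{-O(\sqrt m)}\ge|\Sigma|^{m/L-O(\sqrt m)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $k\ge1$. Towers of height $k$ and size $n$ have at most $(n+1)^k$ shapes. By Lemma~\ref{lem:count}, some shape is shared by at least $(1+\sqrt{\gamma_{k-1}})^{n-o(n)}$ alternating towers. By Proposition~\ref{prop:rigid}, these give pairwise distinguishable cells of size $n+5\cdot2^{k+3}$. Applying Theorem~\ref{thm:amplify} and then letting $n\to\infty$, we obtain
$$\liminf_{m\to\infty}\,(\kappa_m)^{1/m}\ge1+\sqrt{\gamma_{k-1}}.$$
As $k\to\infty$, the right-hand side tends to $1+\sqrt\gamma=2+\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
Let $\Sigma=\{Z,Z'\}$ consist of two distinguishable cells, which exist by Proposition~\ref{prop:rigid}. Let $T=m/L-O(1)$ be the largest integer with $2^{q+1}+CL^*+TL+L_0\le m$. Take
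$$\bZ=(Z,\dots,Z,Z,Z')\qquad\text{and}\qquad\bZ'=(Z,\dots,Z,Z',Z).$$
By Lemma~\ref{lem:few} with $t=T-1$, there is a $g\in\{0,\dots,C\}$ for which the patterns $\pi=\pi(\bZ,g)$ and $\tau=\pi(\bZ',g)$, padded to length $m$, are not c-Wilf equivalent.

By~\eqref{eq:necessary}, a word with $\Delta(w)\ne0$ contains at least $T-1$ letters $r$, so its poset has more than $(T-1)m/2$ elements. By the product formula in Lemma~\ref{lem:short}, corresponding cluster posets of $\pi$ and $\tau$ with at most $(T-1)m/2$ elements have equally many linear extensions. Theorem~\ref{thm:cluster}(a) now gives $a^\pi_{n,k}=a^\tau_{n,k}$ for all $k$ and all $n\le(T-1)m/2$. We can take $\varepsilon=1/(3L)$.
\end{proof}

The alternating condition is used only to distinguish cells, in Proposition~\ref{prop:rigid}, and any larger supply of distinguishable cells can be inserted in Theorem~\ref{thm:amplify} as it stands. It remains open whether $\kappa_m$, $\kappa^s_m$ and $\kappa^{ss}_m$ have a common growth rate, and whether this rate is the supremum of $|\Sigma|^{1/L}$ over all the sets $\Sigma$ allowed in that theorem.

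\end{document}
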